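\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Asymptotics of Weingarten ends by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barbieri, G\'alvez, Lian and Zhang on the asymptotics of ends of uniformly elliptic Weingarten surfaces of minimal type. A reflection shows that the oscillation of the height on circles does not increase, and this traps the end between two translates of one rotational end. Only textbook facts about linear elliptic equations are quoted.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

An oriented surface in $\R^3$ with principal curvatures $\kappa_1\ge\kappa_2$ is a \emph{uniformly elliptic Weingarten surface of minimal type} when
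\begin{equation}\label{W}
\kappa_2=f(\kappa_1),
\end{equation}
where $f\colon[0,+\infty)\to\R$ is Lipschitz and, for some $0<\Lambda<1$,
\begin{equation}\label{ell}
f(0)=0,\qquad -\Lambda^{-1}\le f'\le-\Lambda\quad\text{a.e.}
\end{equation}
Minimal surfaces correspond to $f(t)=-t$. We fix such an $f$, and call a $C^2$ function a \emph{solution} if its upward-oriented graph satisfies \eqref{W}. An \emph{exterior solution} is a solution $u$ on $B_R^c=\{x\in\R^2:|x|\ge R\}$ whose limit unit normal is $(0,0,1)$, that is, $Du(x)\to0$ as $x\to\infty$. These graphs arise as the embedded ends of finite total curvature \cite[Section 2]{BGLZ}.

A minimal end of this kind approaches a plane or a half-catenoid (see, for instance, \cite{Sch}). For general $f$, the rotational examples were studied in \cite{ST,FM}, and the behavior of arbitrary exterior solutions was determined by Barbieri, G\'alvez, Lian and Zhang \cite[Theorem 1.3]{BGLZ}. Espinar and Mesa \cite{EM} use that theorem to characterize the rotational examples. Benedetti \cite{Ben} uses it to obtain a finer expansion of unbounded ends when $-1<f'(0)<0$, together with comparison and symmetry results.

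The only earlier proof we know is the one in \cite{BGLZ}. It relies on the curvature estimates of \cite{FGM}, a $C^{2,\alpha}$ estimate for fully nonlinear equations \cite{Zh}, and the exterior gradient decay theorem of \cite{LL}. When $f'(0)=-1$, it goes on to bound the second derivatives of the nonlinear operator and to improve the decay rate by iteration. When $f'(0)\ne-1$, it uses a separate argument based on rescaling and radial barriers.

In this paper we replace that scheme by one observation: \emph{the oscillation of an exterior solution on $\partial B_r$ is a nonincreasing function of $r$}. After some preliminaries in Section \ref{S2}, we prove this in Section \ref{S3} and deduce the following result. It needs no derivative estimates, no sign condition on $u$, and no distinction of cases.

\begin{theorem}\label{T1}
For every exterior solution $u$ there is a radial solution $v$, defined outside a disk and monotone in $|x|$, such that $u(x)-v(x)\to0$ as $x\to\infty$.

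In particular, $u_\infty:=\lim_{x\to\infty}u(x)$ exists in $[-\infty,+\infty]$, and some vertical translate of $u$ has constant sign.
\end{theorem}

The last assertion is \cite[Theorem 1.2]{BGLZ}, which is obtained there by first solving the Dirichlet problem on convex domains. We neither use nor reprove that existence result.

In Section \ref{S4} we derive the main theorem of \cite{BGLZ}. We write $u\simeq\varphi$ when $u/\varphi$ has a finite positive limit at infinity.

\begin{theorem}\label{T2}
Suppose that $f\in C^{1,1}_{loc}[0,+\infty)$, and let $u>0$ be an exterior solution on $B_R^c$.
\begin{enumerate}
\item[(i)] If $-1<f'(0)<0$, then $u_\infty\in\R$ or $u\simeq|x|^{1+f'(0)}$.
\item[(ii)] If $f'(0)<-1$, then $u_\infty\in\R$.
\item[(iii)] If $f'(0)=-1$, then $u_\infty\in\R$ or $u\simeq\log|x|$. More precisely, for some $d\ge0$ and $c\in\R$ we have, in $B_R^c$,
\begin{gather}
u(x)=d\log|x|+c+O(|x|^{-1}),\label{exp}\\
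|Du(x)|=O(|x|^{-1}),\qquad |D^2u(x)|=O(|x|^{-2}).\label{der}
\end{gather}
\end{enumerate}
\end{theorem}

The remainder in \eqref{exp} is slightly better than the one in \cite{BGLZ}, which is $O(|x|^{-\alpha})$ for every $0<\alpha<1$.

Finally, Section \ref{S5} recovers the maximum principle at infinity of \cite[Theorem 1.4 and Corollary 1.5]{BGLZ} (see \cite{LR} for minimal surfaces).

\begin{theorem}\label{T3}
Suppose that $f\in C^{1,1}_{loc}[0,+\infty)$ and $f'(0)=-1$. Let $u\ge\tilde u>0$ be exterior solutions on $B_R^c$, and put $w=u-\tilde u$. Then either $w\simeq\log|x|$, or $w$ has a finite limit $c_0\ge0$ and
\begin{equation}\label{mp}
\min_{\partial B_r}w\le c_0\le\max_{\partial B_r}w\qquad\text{for all large }r.
\end{equation}
If $c_0=0$, then $u\equiv\tilde u$.
\end{theorem}

The techniques have well-known sources. Alexandrov reflection in slightly tilted planes was used by Korevaar, Kusner and Solomon \cite{KKS} to obtain a monotonicity property along constant mean curvature ends, and Lemma \ref{Losc} follows their idea. The method was carried over to Weingarten surfaces in \cite{RS,EM}. In \cite{EM} it is applied once the asymptotics are known, whereas here it produces them. Comparison with radial solutions is already central in \cite[Section 6]{BGLZ}, as is comparison with fundamental solutions in \cite{ASS}. The use of Harnack's inequality to obtain a limit goes back to Gilbarg and Serrin \cite{GS}, and the application of planar linear estimates to difference quotients to Nirenberg \cite{Ni}.

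\section{Preliminaries}\label{S2}

Let $L=a^{ij}\partial_{ij}+b^i\partial_i$ have bounded measurable coefficients in a planar domain $\Omega$, with $\lambda I\le(a^{ij})\le\lambda^{-1}I$ for some $\lambda>0$. We use the following classical facts about a function $w\in C^2(\Omega)$.

\begin{enumerate}
\item[(L1)] \emph{Maximum principle} \cite[Theorems 3.1 and 3.5]{GT}. Suppose $Lw\ge0$. If $\Omega$ is bounded and $w\in C(\bar\Omega)$, then $\max_{\bar\Omega}w=\max_{\partial\Omega}w$. If $w$ attains its maximum in $\Omega$, it is constant.

\item[(L2)] \emph{Harnack inequality} \cite[Corollary 9.25]{GT}. If $Lw=0$ and $w\ge0$ in $B_{2t}(x_0)\subset\Omega$, then $\sup_{B_t(x_0)}w\le C\inf_{B_t(x_0)}w$, where $C$ depends only on $\lambda$ and a bound for $t|b|$ in $B_{2t}(x_0)$.

\item[(L3)] \emph{Gradient estimate in the plane} \cite[Theorem 12.4, with the interpolation Lemma 6.32]{GT}. If $w$ is bounded in a disk $B\subset\Omega$ and $\delta(x)=\operatorname{dist}(x,\partial B)$, then
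\[
\sup_B\delta|Dw|\le C(\lambda)\Big(\sup_B|w|+\sup_B\delta^2|a^{ij}w_{ij}|\Big).
\]
\end{enumerate}

Matrices carry the operator norm. The principal curvatures of the graph of $u$ are the eigenvalues of the symmetric matrix
\begin{equation}\label{shape}
S[u]=P(Du)\,D^2u\,P(Du),\qquad P(p)=(1+|p|^2)^{-1/4}(I+p\otimes p)^{-1/2}.
\end{equation}
The matrix $P(p)$ is positive definite and smooth in $p$, and $P(p)=I+O(|p|^2)$ as $p\to0$.

We first show that the difference of two solutions satisfies a linear equation whose ellipticity does not depend on their second derivatives.

\begin{lemma}\label{Llin}
Let $u,v$ be solutions in $\Omega$ with $|Du|,|Dv|\le K$. Then $w=u-v$ satisfies $a^{ij}w_{ij}+b^iw_i=0$, with measurable coefficients such that
\[
\lambda I\le(a^{ij})\le\lambda^{-1}I,\qquad |b|\le C|D^2v|.
\]
The positive constants $\lambda$ and $C$ depend only on $\Lambda$ and $K$.
\end{lemma}

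\begin{proof}
Fix a point. Let $\mu_1\ge\mu_2$ be the eigenvalues of $T=S[u]-S[v]$, and put $\nu_i=\kappa_i[u]-\kappa_i[v]$. Taking traces gives $\nu_1+\nu_2=\mu_1+\mu_2$. Since $S[v]+\mu_2I\le S[u]\le S[v]+\mu_1I$, both $\nu_i$ lie in $[\mu_2,\mu_1]$. By \eqref{W} and \eqref{ell}, $\nu_2=-\eta\nu_1$ with $\Lambda\le\eta\le\Lambda^{-1}$, where we take $\eta=1$ if $\nu_1=0$. Therefore
\[
|\mu_1+\mu_2|=\frac{|1-\eta|}{1+\eta}\,|\nu_1-\nu_2|\le\frac{|1-\eta|}{1+\eta}\,(\mu_1-\mu_2).
\]
So we can write $\mu_1+\mu_2=q(\mu_1-\mu_2)$, with $q=0$ if $\mu_1=\mu_2$, and
\begin{equation}\label{q}
|q|\le\frac{|1-\eta|}{1+\eta}\le\frac{1-\Lambda}{1+\Lambda}<1.
\end{equation}
Let $A$ be the symmetric matrix obtained from $T$ by keeping the eigenvectors and replacing $\mu_1,\mu_2$ with $1-q,1+q$. Then $\tr(AT)=0$.

By \eqref{shape}, $T=P(Du)\,D^2w\,P(Du)+E$ with $|E|\le C|D^2v||Dw|$. The lemma follows with $(a^{ij})=P(Du)AP(Du)$ and $b=\tr(AE)\,Dw/|Dw|^2$, setting $b=0$ where $Dw=0$.
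\end{proof}

In particular, differences of solutions obey the maximum and minimum principles on compact subdomains.

Next we recall the radial solutions (cf.\ \cite{ST,FM} and \cite[Lemma 6.1]{BGLZ}). We write $v(x)=v(r)$ with $r=|x|$.

\begin{lemma}\label{Lrad}
Fix $\rho>0$. There are radial solutions $v_\tau$ on $B_\rho^c$, for $-1<\tau<1$, such that $v_\tau(r)$ is continuous in $\tau$ and monotone in $r$, and
\[
v_\tau(\rho)=0,\qquad v_\tau'(\rho)=\frac{\tau}{\sqrt{1-\tau^2}},\qquad |Dv_\tau|+r|D^2v_\tau|\le C_\tau.
\]
If $f\in C^{1,1}_{loc}[0,+\infty)$, $\beta=-f'(0)$ and $\tau>0$, then
\begin{equation}\label{growth}
\begin{cases}
v_\tau\simeq r^{1-\beta}&\text{if }\beta<1,\\
v_\tau=d\log r+O(1)\text{ for some }d>0&\text{if }\beta=1,\\
v_\tau\text{ is bounded}&\text{if }\beta>1.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
In terms of $s=v'/\sqrt{1+v'^2}$, the principal curvatures of a radial graph are $s/r$ and $s'$. Extend $f$ to a decreasing Lipschitz function on $\R$ by using its inverse on $(-\infty,0]$. Then \eqref{W} holds, whatever the sign of $s$, as soon as
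\[
s'=f(s/r).
\]
This equation has a unique solution on $[\rho,+\infty)$ with $s(\rho)=\tau$, and it depends continuously on $\tau$. Since $0$ is a solution, $s$ keeps the sign of $\tau$. Hence $|s|$ is nonincreasing, so $|s|\le|\tau|$ and $|s'|\le1/(\Lambda r)$. The function $v_\tau(r)=\int_\rho^r s\,(1-s^2)^{-1/2}$ has the properties listed first.

Under the additional hypotheses, $0<s<1$ and $f(t)=-\beta t+O(t^2)$ as $t\to0^+$. Thus
\[
\big(\log(r^\beta s)\big)'=\frac{\beta}{r}+\frac{f(s/r)}{s}=O(r^{-2}).
\]
It follows that $r^\beta s=d+O(r^{-1})$ for some $d>0$, and so $v_\tau'=d\,r^{-\beta}\big(1+O(r^{-1}+r^{-2\beta})\big)$. Integration gives \eqref{growth}.
\end{proof}

\section{Reflection and the constant sign property}\label{S3}

The key step is to compare $u$ with its mirror image in a vertical plane. A small preliminary tilt of the graph gives the difference a sign near infinity.

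\begin{lemma}\label{Losc}
If $u$ is an exterior solution on $B_R^c$ and $R<\rho<r$, then
\[
\osc_{\partial B_r}u\le\osc_{\partial B_\rho}u.
\]
\end{lemma}

\begin{proof}
Write $x^*=(-x_1,x_2)$. After a rotation of $\R^2$, any ordered pair of distinct points of $\partial B_r$ has the form $(z,z^*)$ with $z_1>0$. So it suffices to bound $u(z)-u(z^*)$ for such a point $z$. Fix $R'\in(R,\rho)$. Multiplying by a cutoff function equal to $1$ on $B_{R'}^c$, we may assume that $u\in C^2(\R^2)$, that $Du$ is bounded, and that $u$ is a solution on $B_{R'}^c$.

Rotate the graph by a small angle $\theta>0$ about the $x_2$-axis. Since $\cos\theta+u_1\sin\theta\ge1/2$ for small $\theta$, the map
\[
\Phi_\theta(x)=(x_1\cos\theta+u(x)\sin\theta,\;x_2)
\]
is a $C^2$ diffeomorphism of $\R^2$. The rotated surface is therefore the graph of a function $u^\theta\in C^2(\R^2)$, and
\[
u^\theta\circ\Phi_\theta=u\cos\theta-x_1\sin\theta,\qquad
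(\partial_1u^\theta)\circ\Phi_\theta=\frac{u_1\cos\theta-\sin\theta}{\cos\theta+u_1\sin\theta}.
\]
We have $|\Phi_\theta(x)-x|\le C\theta(1+|x|)$. Hence $u^\theta\to u$ locally uniformly as $\theta\to0$, and $\Phi_\theta(\bar B_{R'})\subset B_\rho$ for small $\theta$. For such $\theta$, both $u^\theta(x)$ and $u^\theta(x^*)$ are solutions on $B_\rho^c$, because their graphs there are congruent to parts of the original graph, with the upward normals corresponding.

Fix such a $\theta$ and consider, for $x_1\ge0$,
\[
w(x)=u^\theta(x)-u^\theta(x^*)=\int_{-x_1}^{x_1}\partial_1u^\theta(t,x_2)\,dt.
\]
Since $Du\to0$, the integrand is bounded, and it is at most $-\frac12\tan\theta$ outside some disk $B_\ell$. Thus $w\le0$ when $|x_2|\ge\ell$, and $w\le C_\theta-x_1\tan\theta$ for every $x_2$. Consequently $w(x)\le0$ whenever $x_1\ge0$ and $|x|$ is large.

Now apply Lemma \ref{Llin} and (L1) in the half-annulus $\{x_1>0,\ \rho<|x|<N\}$, with $N>r$ large. We have $w=0$ on the straight sides, $w\le0$ on the outer arc, and $w\le\osc_{\partial B_\rho}u^\theta$ on the inner arc. Therefore
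\[
u^\theta(z)-u^\theta(z^*)\le\osc_{\partial B_\rho}u^\theta,
\]
and we conclude by letting $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\rho>R$ such that $|Du|<1$ in $B_\rho^c$, and let $v_\tau$ be given by Lemma \ref{Lrad}. Put $\sigma=1/\sqrt2$, so that $v_{\pm\sigma}'(\rho)=\pm1$. Let $m(r)$ and $M(r)$ be the minimum and maximum of $u$ on $\partial B_r$.

Take $r>\rho$. The function $u-v_\sigma$ has negative radial derivative on $\partial B_\rho$, so its minimum over the annulus $\rho\le|x|\le r$ is not attained there. By the minimum principle it is attained on $\partial B_r$, which gives $m(r)-v_\sigma(r)<m(\rho)$. In the same way, the maximum of $u-v_{-\sigma}$ gives $M(r)-v_{-\sigma}(r)>M(\rho)$. Lemma \ref{Losc} joins these two inequalities:
\[
v_{-\sigma}(r)<M(r)-M(\rho)\le m(r)-m(\rho)<v_\sigma(r).
\]
By continuity, $v_\tau(r)=m(r)-m(\rho)$ for some $\tau=\tau(r)\in(-\sigma,\sigma)$. With this choice,
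\begin{equation}\label{trap}
m(\rho)\le u-v_\tau\le M(\rho)
\end{equation}
holds on $\partial B_r$ and on $\partial B_\rho$, hence in the annulus between them. Let $r\to\infty$ along a sequence for which $\tau(r)$ converges. We obtain a single $\tau\in[-\sigma,\sigma]$ for which \eqref{trap} holds in all of $B_\rho^c$.

It remains to show that the bounded function $w=u-v_\tau$ has a limit. By Lemmas \ref{Llin} and \ref{Lrad}, it solves a uniformly elliptic linear equation with $|b|\le C/|x|$. Let $c=\liminf_{x\to\infty}w$ and $\varepsilon>0$. The function $w-c+\varepsilon$ is positive outside a disk, and it is less than $2\varepsilon$ at some points $x_n\to\infty$. Cover the circle $|x|=|x_n|$ by a fixed number of disks of radius $|x_n|/8$ centered on it. For large $n$, (L2) gives $w-c+\varepsilon\le C\varepsilon$ on this circle, with $C$ independent of $n$ and $\varepsilon$. By (L1) the same bound holds between the circles, and so for all large $|x|$. Thus $w\to c$, and we take $v=v_\tau+c$.

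Since $v$ is monotone, $u_\infty$ exists. In particular $u$ is bounded above or below, so a vertical translate of it has constant sign.
\end{proof}

\section{Proof of the main result}\label{S4}

The growth rates in Theorem \ref{T2} can now be read off from \eqref{growth}. For the Hessian bound in \eqref{der} we need one more lemma.

\begin{lemma}\label{Lhess}
There are $\varepsilon_0,C>0$, depending only on $\Lambda$, with the following property. If $u$ is a solution in $B_r(x_0)$ and $|Du|\le\varepsilon$ with $0<\varepsilon\le\varepsilon_0$, then $|D^2u(x_0)|\le C\varepsilon/r$.
\end{lemma}

\begin{proof}
We may assume $x_0=0$ and $\varepsilon\le1$. The function
\[
Q(t)=\max_{|x|\le t}\,(t-|x|)\,|D^2u(x)|,\qquad 0\le t<r,
\]
is continuous, and $Q(0)=0$. Given a unit vector $e$ and $0<h<r-t$, put $w=(u(\cdot+he)-u)/h$ in $\bar B_t$. Then $|w|\le\varepsilon$. Translates of $u$ are solutions, so Lemma \ref{Llin} gives $|a^{ij}w_{ij}|\le C|D^2u||Dw|$, with constants depending only on $\Lambda$. Apply (L3) in $B_t$ and let $h\to0$, so that $Dw\to D^2u\,e$ uniformly in $\bar B_t$. Maximizing over $e$, we find
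\[
Q(t)\le C_1\big(\varepsilon+Q(t)^2\big),\qquad C_1=C_1(\Lambda).
\]
If $4C_1^2\varepsilon<1$, this inequality excludes the value $Q(t)=2C_1\varepsilon$. By continuity, $t|D^2u(0)|\le Q(t)<2C_1\varepsilon$ for all $t<r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By the proof of Theorem \ref{T1}, $u_\infty$ exists and $u-v_\tau$ is bounded for some $\tau$. If $\tau\le0$, then $v_\tau\le0$, so the positive function $u$ is bounded and $u_\infty\in\R$. If $\tau>0$, then \eqref{growth} applies. This proves (i), (ii) and the first assertion of (iii). When $f'(0)=-1$, as we assume from now on, it also gives
\begin{equation}\label{rough}
u(x)=d\log|x|+O(1)\qquad\text{for some }d\ge0.
\end{equation}
Since $u\in C^2(B_R^c)$, it is enough to prove \eqref{exp} and \eqref{der} for large $|x|$.

By \eqref{rough}, $u-u(x)$ is bounded in the disk $B_{|x|/2}(x)$, uniformly in $x$. Lemma \ref{Llin} with $v=0$ gives $a^{ij}u_{ij}=0$, so (L3) yields $|Du(x)|\le C|x|^{-1}$. Lemma \ref{Lhess} in the same disk then yields $|D^2u(x)|\le C|x|^{-2}$. This is \eqref{der}.

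Next, $\tr S[u]=\kappa_1+f(\kappa_1)=O(\kappa_1^2)$, because $f'(0)=-1$. From \eqref{shape} and \eqref{der},
\[
|\Delta u|\le C\big(|D^2u|^2+|Du|^2|D^2u|\big)\le C|x|^{-4}.
\]
Consider the Kelvin transform
\[
U(y)=u(y/|y|^2)+d\log|y|
\]
in a small punctured disk about the origin. It is bounded by \eqref{rough}, and $\Delta U(y)=|y|^{-4}(\Delta u)(y/|y|^2)$ is bounded too. The Newtonian potential $V$ of the bounded function $\Delta U$ is of class $C^1$ in $\R^2$ \cite[Lemma 4.1]{GT}. The difference $U-V$ is bounded and harmonic in the punctured disk, so its singularity is removable. Hence $U$ extends to a $C^1$ function near the origin, and $U(y)=c+O(|y|)$. This is \eqref{exp}.
\end{proof}

\section{The maximum principle at infinity}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $w\ge0$, the expansions \eqref{exp} of $u$ and $\tilde u$ show that either $w\simeq\log|x|$ or $w$ has a finite limit $c_0\ge0$. In the second case we use a barrier, as in \cite[Section 5]{BGLZ}.

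Let $Lw=0$ be the equation constructed in Lemma \ref{Llin}. The curvatures of both graphs are $O(|x|^{-2})$ by \eqref{der}, and $f'(t)=-1+O(t)$, so $\eta=1+O(|x|^{-2})$ in \eqref{q}. Together with \eqref{der}, this gives $(a^{ij})=I+O(|x|^{-2})$ and $b=O(|x|^{-2})$. The function $\psi=\log|x|-|x|^{-1/2}$ therefore satisfies
\[
\psi>0,\qquad L\psi=-\tfrac14|x|^{-5/2}+O(|x|^{-3})<0
\]
in $B_r^c$, for all large $r$. For $\varepsilon>0$, the subsolutions $\pm w-\varepsilon\psi$ tend to $-\infty$ at infinity. By (L1), $\pm w-\varepsilon\psi\le\max_{\partial B_r}(\pm w)$ in $B_r^c$. Letting $\varepsilon\to0$ and then $x\to\infty$ proves \eqref{mp}.

If $c_0=0$, then \eqref{mp} shows that $w\ge0$ vanishes at an interior point. Hence $w\equiv0$ by (L1).
\end{proof}

\end{document}
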